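# Growth of rotation sets forces tangencies: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addas-Zanata proved that when a rational vector enters the interior of the rotation set, in a generic family of area-preserving torus diffeomorphisms, heteroclinic tangencies appear in the universal cover. We prove this with classical tools only, without Pesin theory or Nielsen–Thurston theory. The proof also gives more: the tangencies occur with exactly the prescribed translate of the stable manifold.

## 1. The theorem

Let $f_t$, $|t|<\varepsilon_0$, be a $C^\infty$ family of area-preserving diffeomorphisms of $T=\mathbb R^2/\mathbb Z^2$ homotopic to the identity, with a continuous family of lifts $F_t$. The *displacements* of a lift $F$ are the vectors $F^n(z)-z$, $n\ge0$. Its rotation set $\rho(F)$ consists of the limits of $(F^{n_i}(z_i)-z_i)/n_i$ with $n_i\to\infty$.

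A *saddle* is a hyperbolic fixed point with positive eigenvalues. A *cusp* is a fixed point with a continuous chart $(x,y)$ in which the map preserves $y$ and strictly increases $x$, except at the origin. Its half-axes generate one stable and one unstable branch. This is the point with two hyperbolic sectors of [A, Figure 2]; the chart is written out in [AL, §3].

As in [A], we reduce to the case where the rational vector is $0$. We also put the critical parameter at $t=0$. The six hypotheses of [A, §1.3.3] include the following, which is all we use.

- **(H1)** $\rho(F_0)$ has interior and lies in $\{\xi:\xi\cdot v\le0\}$, where $v$ is a unit vector. For $t>0$, $0\in\operatorname{int}\rho(F_t)$.
- **(H2)** $f_0$ has finitely many fixed points, and those with eigenvalue $1$ are cusps.
- **(H3)** $f_0$ has no connection: no unstable branch of a saddle or cusp is also a stable branch of one.
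- **(H4)** For every $t$, each non-transverse intersection of stable and unstable manifolds of saddles is a quadratic tangency that unfolds generically.

Write $A\pitchfork B$ if the curves $A$ and $B$ have a transverse intersection.

**Theorem.** *There are a saddle $P_0$ of $F_0$, with continuation $P_t$, and constants $\delta,K>0$ with the following properties.*

1. *$W^u(P_0)\pitchfork W^s(P_0)+a$ for some $a\in\mathbb Z^2\setminus\{0\}$.*
2. *For $0<t<\delta$ and every $w\in\mathbb Z^2$, $W^u(P_t)\pitchfork W^s(P_t)+w$.*
3. *If $w\in\mathbb Z^2$ and $w\cdot v>K$, then $W^u(P_0)$ and $W^s(P_0)+w$ are disjoint.*
4. *For every $w\in\mathbb Z^2$ for which they are disjoint, there are $t_i\searrow0$ such that $W^u(P_{t_i})$ and $W^s(P_{t_i})+w$ have a quadratic tangency. It unfolds generically into transverse intersections for $t>t_i$.*

This contains Theorem 1 of [A]. As there, $P_t$ is the local continuation. Larger $t$ are treated at the end of §3.

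### Previous work

The proof in [A] rests on several substantial results:

- the full-mesh theorem [A1], which uses Nielsen–Thurston theory, Handel's shadowing theorem and Pesin theory;
- two theorems on prime ends, drawing on work of Koropecki, Le Calvez and Nassiri (Theorems A and B in [A]);
- the mode-locking theorem of [AL];
- Oliveira's homoclinic arguments [O1];
- a barrier in the possibly irrational direction $v^\perp$, taken from [A2].

Addas-Zanata later gave a simpler argument for the appearance of tangencies, and a non-conservative version [A3, Theorem 12 and the accompanying discussion]. That paper still lists the full-mesh theorem and results on prime ends among its tools. The step-by-step comparison below is with [A] only.

### What is new

None of the five results above is assumed here.

- Part 1 comes directly from an index count, with no auxiliary saddle or mesh.
- Parts 2 and 3 both follow from one estimate on a semigroup of integer vectors.
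- Part 4 follows from the first contact of two compact arcs, with no barrier.

Part 4 is also stronger. For $w\cdot v>K$, [A] obtains a tangency only for some $w'$ with $|(w'-w)\cdot v|\le K/4$, which may be far from $w$. Here $w'=w$.

Section 3 replaces the whole proof in [A]. Section 4 gives short proofs of three background lemmas that are known in substance and whose counterparts [A] imports.

## 2. Tools

We use the Hartman–Grobman theorem, the $\lambda$-lemma, the shadowing lemma, and the Poincaré–Hopf and Lefschetz formulas. We also use the basic topology of prime ends, recalled in §4.1, and the following result.

**Brouwer's lemma** (see [F1]). *An orientation-preserving homeomorphism of the plane with isolated fixed points and a non-fixed periodic point has a fixed point of positive index.*

By (H2), each fixed point of $f_0$ is a saddle (index $-1$), a cusp (index $0$), or *rotating*, meaning that its derivative has no positive eigenvalue (index $1$).

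Two elementary observations will recur.

**(G)** *A subsemigroup $S\subset\mathbb Z^2$ on which every nonzero linear form takes a positive value is a group.*

Indeed, $S$ generates $\mathbb R^2$ as a convex cone. So for nonzero $w\in S$, the vector $-w$ is a nonnegative rational combination of elements of $S$. Hence $-mw\in S$ for some $m\ge1$, and $-w=-mw+(m-1)w\in S$.

**(C)** *Let $P$ be a saddle of $F_t$. Let $C$ be a locally finite union of compact arcs of stable and unstable manifolds of other saddles of $F_t$, such as translates of $P$. If an unstable branch of $P$ meets two components of $\mathbb R^2\setminus C$, then it meets a stable arc of $C$ transversally. The same holds with stable and unstable exchanged.*

Indeed, the branch misses the unstable arcs, and at a quadratic tangency it stays on one side of the stable arc.

Here are the three lemmas proved in §4.

**Lemma 1.** *Let $g$ be the map induced by $F_0$ on $T$ or on $T'=\mathbb R^2/2\mathbb Z^2$. Let $\Lambda$ be an invariant continuum with more than one point.*

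*(a) If $\Lambda$ contains a saddle, then it contains its four branches and accumulates on the saddle through the interior of each of the four sectors.*

*(b) No invariant component of the complement of $\Lambda$ has a fixed prime end.*

The complement of an invariant open disk is such a continuum. So by (b) and the Lefschetz formula, *the indices of the fixed points in an invariant open disk add up to $1$.*

**Lemma 2.** *The projection to $T$ of any saddle of $F_0$ has a transverse homoclinic point.*

**Lemma 3.** *$F_0$ has a fixed point of index $1$.*

## 3. Proof of the theorem

### Part 1: an index count

Write $F=F_0$, and suppose that part 1 fails for every saddle of $F$. We will cover the projected saddles by disjoint invariant disks.

Let $P$ be a saddle of $F$, with projection $p$. By Lemma 2 and our assumption, $P$ has a homoclinic point in the plane. So an unstable arc and a stable arc starting at $P$ form a Jordan curve $J$. The open disk $R$ bounded by $J$ contains the interior of a sector near $P$. Hence
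$$V=\bigcup_{n\in\mathbb Z}F^n(R)$$
is open, connected and invariant.

Let $w\in\mathbb Z^2\setminus\{0\}$. By (C), $F^n(J)$ does not cross $J+w$, so the Jordan domains $F^n(R)$ and $R+w$ are disjoint or nested. They are distinct and have equal area, so they are disjoint. Thus $V\cap(V+w)=\emptyset$.

Fill in $V$: let $\tilde\Delta$ be the union of the disks bounded by Jordan curves in $V$. This is an invariant open disk. A connected set that misses $V$ but meets $\tilde\Delta$ is enclosed by one of these curves. The set $V+w$ cannot be so enclosed, since $V$ would then be bounded and its convex hull would contain $V+w$. It follows that $\tilde\Delta$ misses every $V+w$, and then that it misses every $\tilde\Delta+w$.

So $\tilde\Delta$ projects injectively onto an invariant open disk $\Delta_p\subset T$. It has two properties.

- *It contains $p$.* It contains a sector near $p$, so by Lemma 1(a) its complement cannot contain $p$.
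- *An invariant open disk $\Delta'$ with $p\notin\Delta'$ is contained in $\Delta_p$ or disjoint from it.* By Lemma 1(a), $\Delta'$ misses the branches of $p$. So each lift of $\Delta'$ misses every $F^n(J)$, and therefore lies in some $F^n(R)$ or misses $V$. In either case it lies in $\tilde\Delta$ or is disjoint from it.

Start with no disks. As long as some projected saddle $p$ is uncovered, add $\Delta_p$ and discard the earlier disks inside it. This ends with finitely many disjoint disks covering all the projected saddles.

The vector field $F(z)-z$ descends to $T$, so the indices of its zeros add up to $0$. Each of our disks contributes $1$, because it has an $F$-invariant lift and so all its fixed points are zeros of the field. Each zero outside the disks contributes $0$ or $1$. By Lemma 3, there is at least one disk or at least one outside zero of index $1$. The sum is therefore positive, a contradiction. ∎

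### Parts 2 and 3: a semigroup

Take $P_0$ and $a$ from part 1. Choose $\delta$ so that the saddle and the transverse intersection continue for $0\le t<\delta$. We obtain branches $L^u_t,L^s_t$ of $P_t$ and a transverse intersection point
$$h_t\in L^u_t\cap(L^s_t+a).$$
Put
$$S_t=\{w\in\mathbb Z^2: L^u_t\pitchfork L^s_t+w\}.$$
This set contains $a$ and is a semigroup by the $\lambda$-lemma.

**Claim.** *For $0\le t<\delta$, the set $S_t$ spans $\mathbb R^2$. Moreover, any linear form $\ell$ with $\ell\le0$ on $S_t$ is bounded above on the displacements of $F_t$.*

*Proof.* Drop the index $t$. For $c\in S$, let $\gamma_c$ be a path from $P$ to $P+c$ that follows $L^u$ and then $L^s+c$. Its forward iterates lie in the union of $L^u$ and a fixed bounded set.

Let $\ell_a$ be a nonzero linear form vanishing on $a$. The periodic curve
$$\Gamma=\bigcup_{k\in\mathbb Z}(\gamma_a+ka)$$
lies in a strip parallel to $a$ and separates the two sides of that strip.

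Suppose $\ell_a$ is bounded on $L^u$. Then all $F^n(\Gamma)$, $n\ge0$, lie in one strip $|\ell_a|\le M$. The $F^n$-image of either side of this strip is connected, misses $F^n(\Gamma)$, and contains fixed points on that side. So it misses the other side. By periodicity $\ell_a$ is bounded on displacements, giving $\rho(F)\subset\mathbb Ra$. This contradicts (H1).

Hence $L^u$ has points on both sides of some $\Gamma+w$ with $\ell_a(w)\ne0$. By (C), $S$ contains a vector $b\in w+\mathbb Za$, which is independent of $a$.

Now follow translates of $\gamma_a$ and $\gamma_b$ around a large parallelogram. This gives a closed curve $\Omega$ winding around $Q=[0,1]^2$. It consists of arcs of $L^u+c$ and $L^s+c$, with $c$ in a finite set $E$.

If $L^u$ meets $Q+w$ and $|w|$ is large, then $L^u$ passes from outside $\Omega+w$ to inside it. By (C), $S$ meets $E+w$, so $\ell(w)\le\max_E(-\ell)$. Thus $\ell$ is bounded above on $L^u$, and hence on $\bigcup_{n\ge0}F^n(\Omega)$. Since $F^n(\Omega)$ winds around $F^n(Q)$, it is also bounded above on $\bigcup_{n\ge0}F^n(Q)$. This proves the claim. ∎

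*Proof of part 3.* Let $w\in S_0$. Shadowing the corresponding transverse homoclinic orbit in $T$ gives $z$ and $n\geq1$ with $F_0^n(z)=z+w$. So $w/n\in\rho(F_0)$ and $w\cdot v\le0$.

By the claim, there is $K>0$ such that $\xi\cdot v\le K$ for every displacement $\xi$ of $F_0$. If $W^u(P_0)$ meets $W^s(P_0)+w$, even tangentially, then $w$ is a limit of displacements. Hence $w\cdot v\le K$. ∎

*Proof of part 2.* Let $0<t<\delta$. Since $0\in\operatorname{int}\rho(F_t)$, no nonzero linear form is bounded above on displacements. By the claim and (G), $S_t$ is a group of rank two. In particular it contains $\mathbb Za$.

By the $\lambda$-lemma, $L^u_t$ accumulates on every point of $P_t+S_t$. So it has points on both sides of every $\Gamma+w$. For $w\notin\mathbb Za$, (C) shows that $S_t$ meets $w+\mathbb Za$, and hence contains $w$. Thus $S_t=\mathbb Z^2$. ∎

### Part 4: first contact

Suppose that $W^u(P_0)$ misses $W^s(P_0)+w$. Then $w\ne0$ and $w\ne a$.

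Let $\alpha_t$ be the unstable arc from $P_t$ to $h_t$, and let $\beta_t$ be the stable arc from $P_t$ to $h_t-a$. Fix any $t^*\in(0,\delta)$. Since $w\in S_{t^*}$, there is $n$ such that the compact arcs
$$A_t=F_t^n(\alpha_t),\qquad B_t=\beta_t+w$$
meet at $t=t^*$. They vary $C^1$-continuously and are disjoint at $t=0$. Let $\tau\in(0,t^*]$ be the first parameter at which they meet.

*The arcs never meet at an endpoint.* The endpoints of $A_t$ lie on the stable manifolds of $P_t$ and $P_t+a$, whereas $B_t$ lies on that of $P_t+w$. The endpoints of $B_t$ lie on the unstable manifolds of $P_t+w$ and $P_t+w-a$, whereas $A_t$ lies on that of $P_t$.

So the contact at $\tau$ is interior to both arcs. It is not transverse, because it would then persist for smaller $t$. By (H4) it is a quadratic tangency that unfolds generically. The arcs are disjoint for $t<\tau$, so the transverse intersections appear for $t>\tau$. Letting $t^*\to0$ finishes the proof. ∎

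**Remark on larger $t$.** In [A], part 2 is deduced from the unboundedness of $W^u(P_t)$ and $W^s(P_t)$, which is established there for small $t$. Our proof also covers every $t>0$ at which $P_t$ exists and has this property, when (H2) and (H3) hold at $t$, as [A] assumes. Indeed, the lemmas and the proofs of parts 1 and 2 then apply to $F_t$ itself, and give a saddle $P'$ whose semigroup is $\mathbb Z^2$. If $P_t$ is not a translate of $P'$, surround it by a curve $\Omega$ built from $P'$. By (C), both manifolds of $P_t$ cross $\Omega$ transversally, and the $\lambda$-lemma gives part 2 for $P_t$.

## 4. Proofs of the three lemmas

Saddles and cusps can be treated together. A saddle is locally conjugate to $(\xi,\eta)\mapsto(2\xi,\eta/2)$. In each quadrant put $x=|\xi|-|\eta|$ and $y=|\xi\eta|$. Then every sector of a saddle or cusp has coordinates $(x,y)$, $y\ge0$, in which the map preserves $y$ and strictly increases $x$, except at the origin. A *box* is a small closed disk $B(r,s)=\{|x|\le r,\ y\le s\}$, taken over all the sectors.

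### 4.1. Proof of Lemma 1

The ideas are those of Cartwright and Littlewood [CL], Mather [M1], and, for rotating points, Oliveira and Contreras [OC]. Step 1 follows Xia and Zhang [XZ].

Let $U$ be a component of the complement of $\Lambda$. A *crosscut* is an open arc in $U$ whose ends converge to points of $\Lambda$. We use these purely topological facts ([M2]; see also [OC, §2]).

- $U$ is the interior of a compact surface $\hat U$, whose boundary points are the prime ends. If $g(U)=U$, then $g$ extends to $\hat U$.
- A path in $U$ converging to $z\in\Lambda$ converges in $\hat U$ to a prime end, which is said to *land* at $z$. A prime end lands at no more than one point.
- Each prime end $e$ has a basis of neighbourhoods cut off by crosscuts that converge to a point. The possible limit points, called *principal points*, form a connected set. If there is only one, then $e$ lands there.

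Removing thin boundary collars from $\hat U$ leaves a compact connected *core* of almost full area. A short crosscut misses the core and lies in a collar. It therefore divides $U$ into two parts, one of which contains the core.

**Step 1. A branch that meets $\Lambda$ lies in $\Lambda$.**

Suppose not, and say the branch is stable. By invariance it contains a crosscut $\sigma$ of some component $U$. Since area is preserved, $g^m(U)=U$ for some $m\ge1$. The diameters of $g^{mn}(\sigma)$ tend to $0$, so these crosscuts cut off areas tending to $0$. But those areas are positive and independent of $n$, a contradiction.

**Step 2. Corners.**

Let $z\in\Lambda$ be a saddle or cusp. Call a sector *empty* if its interior misses $\Lambda$ near $z$. If a sector is not empty, then iterates of points of $\Lambda$ accumulate on both its sides, and Step 1 puts both sides in $\Lambda$. So a branch not contained in $\Lambda$ misses $\Lambda$ and lies between empty sectors.

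In a small box $N$, join the empty sectors along such branches. As $z$ is not isolated in $\Lambda$, we obtain open angles that miss $\Lambda$ and whose sides lie in $\Lambda$. Call them *corners*. Every other component of $\operatorname{int}N\setminus\Lambda$ lies inside a single nonempty sector.

A corner lies in an invariant component $U$. Its vertex is a fixed prime end, near which $\partial\hat U$ consists of the two sides of the corner.

**Step 3. Every fixed prime end $e$ is the vertex of a corner.**

Call a crosscut a *gate* if it divides $U$ into a part with more than half the area and another part $O$ containing all points of $U$ near $e$. Every gate $\sigma$ satisfies
$$\sigma\cap g^k(\sigma)\ne\emptyset\quad\text{for all }k.\tag{$*$}$$
Otherwise $O$ and $g^k(O)$, which overlap and whose exteriors overlap, would be strictly nested. This contradicts preservation of area.

By $(*)$, all principal points of $e$ are fixed. By (H2) there is only one, say $z$. Choose a core with more than half the area, and a path $\gamma$ from it that converges to $z$ and to $e$.

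*The boundary of any sufficiently small closed disk $B$ around $z$ contains a gate meeting $\gamma$.* To see this, note that the components of $U\cap\partial B$ are crosscuts missing the core. The path $\gamma$ meets finitely many of them, and goes from outside $B$ to inside. So it has odd intersection number with one of them, which therefore separates the core from the tail of $\gamma$. The ends of this crosscut land away from $z$, so they differ from $e$. Hence it is a gate.

*Suppose $z$ is rotating.* Take a small round disk $N$ about $z$ that does not contain $\Lambda$. On the universal cover of $N\setminus\{z\}$ the polar angle $\theta$ is real-valued. Since $Dg(z)$ fixes no ray, there is $\eta>0$ such that each lift of $g$ either increases $\theta$ everywhere by at least $\eta$, or decreases it everywhere by at least $\eta$.

Fix $n>2\pi/\eta$. Take a gate $\sigma$ on a round circle about $z$, so small that $\sigma,\dots,g^n\sigma\subset N$. By $(*)$ we can choose lifts such that $\tilde g\tilde\sigma$ meets $\tilde\sigma$. Then $\tilde\sigma\cup\dots\cup\tilde g^n\tilde\sigma$ is path connected.

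Since $\theta$ varies by at most $2\pi$ on $\tilde\sigma$, the arc $\tilde g^n\tilde\sigma$ misses $\tilde\sigma$. By $(*)$ it meets another lift of $\sigma$. So $U\cap N$ contains a loop winding around $z$. This loop disconnects $\Lambda$, which is impossible.

*So $z$ is a saddle or cusp.* Take $N$ as in Step 2, and let $Z$ be the component of $\operatorname{int}N\setminus\Lambda$ containing a tail of $\gamma$. Suppose $Z$ is not a corner, so that it lies in a nonempty sector.

Fix $r$ so small that $B(r,r)$ meets $\gamma$ only in that tail. For all small $s$, there is a gate on $\partial B(r,s)$ lying in $Z$, and $g$ maps the side $x=-r$ of this box into $\{x<0\}$. By $(*)$ the gate contains two points $q$ and $g(q)$. They have the same $y$-coordinate, so both lie on the top side $y=s$.

The segment between them is part of the gate, and its iterates cover the line $y=s$ in the sector. So that line misses $\Lambda$, for every small $s$. The sector is therefore empty, a contradiction.

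**Step 4. Conclusion.**

Suppose a boundary circle of $\hat U$ contains a fixed prime end. The map $g$ preserves this circle and its orientation, and by Steps 2 and 3 its fixed points are isolated. Let $I$ be an open interval between consecutive fixed points, which may coincide. Points of $I$ move from one end to the other.

Near its repelling end, $I$ is an unstable side of a corner. By invariance, the landing points of $I$ form that entire unstable branch. Looking at the attracting end, they also form a stable branch. This contradicts (H3) and proves (b).

Consequently there are no corners, so no sector is empty. Step 2 now gives (a). ∎

### 4.2. Proof of Lemma 2

This is a version of Oliveira's theorem [O1]. We combine the two loops of Le Calvez and Sambarino [LS1] with a finite cover, an idea found in [O2]. For a related use of homoclinic classes and the Lefschetz formula, see [LS2].

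Suppose the projected saddle $p$ has no transverse homoclinic point. Apply Lemma 1(a) to the closure of a branch. It shows that the four branches of $p$ have the same closure, and likewise for each lift of $p$ to $T'$.

Write $f=f_0$. Choose a small closed round disk $D$, centred on a branch of $p$, with $D\cap f(D)=\emptyset$. By Sard's theorem we may take $\partial D$ transverse to the branches.

Follow both unstable branches from $p$ until they first hit $D$, and join the endpoints inside $D$. This gives a loop $\lambda^u$. Use the stable branches and $f(D)$ in the same way to get a loop $\lambda^s$.

An unstable branch hits $D$ before $f(D)$, and a stable branch hits $f(D)$ before $D$. So $\lambda^u$ misses $f(D)$ and $\lambda^s$ misses $D$. The loops therefore cross at $p$ and otherwise meet only in quadratic tangencies. Their intersection number is odd, so their classes in $H_1(T;\mathbb Z/2)$ are distinct and nonzero.

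Now lift $p$ to $T'$. The two lifted unstable arcs end on lifts of $D$ that differ by $[\lambda^u]$. The stable branches meet lifts of $f(D)$, and hence lifts of $D$, that differ by $[\lambda^s]$. So the common closure of the four branches meets the interiors of at least three lifts of $D$.

Applying deck translations, we find one lift $D'$ of $D$ that is met by all the branches of three distinct lifts $p_1,p_2,p_3$ of $p$. Construct loops $\lambda_i^u,\lambda_i^s$ at each $p_i$ as before, using $D'$ and its image. The only crossings between unstable and stable loops are at the points $p_i$. Hence
$$\lambda_i^u\cdot\lambda_j^s=\delta_{ij}\pmod 2,\qquad 1\le i,j\le3.$$
This is impossible, since $H_1(T';\mathbb Z/2)$ has dimension two. ∎

### 4.3. Proof of Lemma 3

The statement follows from [AL]. We prove it directly by Franks' method of chains [F2].

Write $F=F_0$, and suppose all its fixed points are saddles or cusps. Surround them by a $\mathbb Z^2$-periodic family of small boxes, such that each box and its image miss the other boxes. Let $X$ be the complement of their interiors, and fix $z_0\in X$. An *$\varepsilon$-chain* is a finite sequence, with at least one step, satisfying $|F(z_k)-z_{k+1}|<\varepsilon$.

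*For every $\varepsilon>0$ there is a closed $\varepsilon$-chain through $z_0$.* The vectors $w\in\mathbb Z^2$ for which an $\varepsilon$-chain joins $z_0$ to $z_0+w$ form a semigroup. Since $f_0$ preserves area and $T$ is compact and connected, any two points of $T$ are joined by an $\varepsilon$-chain of uniformly bounded length. Also, for small $t>0$, orbit segments of $F_t$ are $\varepsilon$-chains. So all displacements of $F_t$ lie within a bounded distance of the semigroup. By (H1) and (G) it is a group, and so it contains $0$.

*The jumps can be moved away from the fixed points.* Call a maximal run of the chain in the interior of a box a *passage*. Consider passages, with $\varepsilon\to0$, whose first and last points converge to $q_-$ and $q_+$. Neither limit is fixed, since $F^{-1}(q_-)$ and $F(q_+)$ lie in $X$. We claim that true orbit segments run from arbitrarily near $q_-$ to arbitrarily near $q_+$.

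If the lengths of the passages are bounded, then $q_+$ lies on the forward orbit of $q_-$. Otherwise the forward orbit of $q_-$ and the backward orbit of $q_+$ stay in the box. In a suitable sector we then have $q_\pm=(x_\pm,0)$ with $x_-<0<x_+$. For small $y>0$, the orbit of $(x_-,y)$ reaches $\{x\ge x_+\}$ after a number of steps that tends to infinity as $y\to0$. At each $y$ where this number jumps, the orbit passes through $(x_+,y)$. This proves the claim.

By compactness, for small $\varepsilon$ every passage can be replaced by a true orbit segment with nearly the same endpoints. Then delete loops to make the points distinct. We obtain closed chains through $z_0$ whose jumps are arbitrarily small and occur arbitrarily near $Y=X\cup F(X)$. The set $Y$ is closed, periodic and free of fixed points.

*Closing the chain.* Move the points $F(z_k)$ simultaneously to $z_{k+1}$, at small speed and without collisions, keeping still those that need not move. Extending this motion with bump functions gives a homeomorphism $h$, uniformly close to the identity and supported near $Y$.

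The map $h\circ F$ has the same fixed points as $F$ and agrees with $F$ near them. It also has $z_0$ as a non-fixed periodic point. Brouwer's lemma gives a fixed point of positive index, a contradiction. ∎
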